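\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\sgn}{sgn}

\title[The Lerch Zeta Function as an Eisenstein Series]
{The Lerch Zeta Function as an Eisenstein Series:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Lagarias states that the Lerch $L$-functions on the critical line are a complete system of generalized eigenfunctions for a second order operator $\Delta_L$ on the Heisenberg nilmanifold, at each nontrivial central character. This paper derives the theorem from Fourier analysis in one variable and one summation by parts. The summation by parts bounds all partial sums of a Lerch series on the critical line by $|s|$ times a fixed integrable function. Dominated convergence on the nilmanifold then gives the eigenfunction property, and dominated convergence in the spectral parameter gives the expansion. The proof needs no theory of invariant unbounded operators, no nuclear spectral theorem, and no earlier result on the Lerch zeta function. It also shows that the expansion converges absolutely off an explicit null set, and in $L^1$.
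\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For real $a$, positive $c$ and $\Re(s)>1$, the Dirichlet series
\[
\zeta(s,a,c)=\sum_{n=0}^{\infty}e^{2\pi i na}(n+c)^{-s}
\]
converges to the \emph{Lerch zeta function}, whose transformation formula dates from Lerch's paper \cite{Le87} of 1887. The zeta functions of Hurwitz and Riemann are among its special cases.

Lagarias \cite{La15} found that $a$ and $c$ can be read as coordinates on the real Heisenberg group $H(\RR)$, and that the Lerch zeta function then behaves as an Eisenstein series for the integer subgroup $H(\ZZ)$. We ask how much analysis this result requires, and show that very little is enough. Here is its basic case, \cite[Theorem 1.1]{La15}.

\begin{theorem}[Lagarias]\label{th11}
For $0<a,c<1$ put
\[
L^{\pm}(s,a,c)=\zeta(s,a,c)\pm e^{-2\pi i a}\zeta(s,1-a,1-c),
\]
and regard $e^{2\pi i z}L^{\pm}(s,a,c)$ as functions on $\sN=H(\ZZ)\backslash H(\RR)$.
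\begin{enumerate}
\item These functions are entire in $s$, and are eigenfunctions of
$\Delta_L=\frac1{2\pi i}\partial_a\partial_c+c\,\partial_c+\frac12$
with eigenvalue $\frac12-s$. For $0<\Re(s)<1$ they form a continuous family in $L^1(\sN)$, and the eigenvalue equation holds on all of $\sN$ in the sense of distributions.
\item On the subspace $\sH_1\subset L^2(\sN)$ with central character $e^{2\pi i z}$, the operator $\Delta_L$ agrees with a left-invariant differential operator on $H(\RR)$. Right translations preserve $\sH_1$.
\item The resulting representation on $\sH_1$ is irreducible, and is equivalent to the Schr\"odinger representation.
\item On the dense domain in $\sH_1$ given in Section \ref{sec2}, $\Delta_L$ is skew-adjoint with purely continuous spectrum. The functions with $s=\frac12+i\tau$, $\tau\in\RR$, are a complete system of generalized eigenfunctions, with spectral measure $d\tau/4\pi$.
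\end{enumerate}
\end{theorem}

The general theorem \cite[Theorem 9.5]{La15} allows any central character $e^{2\pi iNz}$ with $N\neq0$, and a twist by any Dirichlet character whose modulus divides $N$. We prove it in this generality as Theorem \ref{th21}. A few signs and constants in the printed statements need correction; they are listed in Section \ref{sec61}.

\subsection{Previous work}

The proof in \cite{La15}, which is the only one we know of, uses a twisted Weil-Brezin map to move $\Delta_L$ to the real line, where it becomes a multiple of $D=x\frac{d}{dx}+\frac12$. That operator is analyzed in \cite[Appendix B]{La15} by means of Burnol's theorems on unbounded operators commuting with a group \cite[Theorems 2.2 and 2.4]{Bu01}, the Gel'fand-Maurin nuclear spectral theorem, and Mellin inversion.

One must then return to the nilmanifold. This is the delicate step, because the eigenfunctions of $D$ are not in $L^2$ and the Lerch series converge only conditionally on the critical line. In \cite[Sections 9.1 and 9.3]{La15} the map is applied to these eigenfunctions first formally and then as distributions. The results are identified with functions using the integrability theorem of Lagarias and Li \cite[Theorem 2.4]{LL1}. That theorem is reached through zeta integrals, Poisson summation and a study of the Lerch zeta function near the boundary of the unit square. The exchange of the Lerch series with the spectral integral is not discussed in \cite{La15}.

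\subsection{Present paper}

We keep Lagarias's passage to the real line and simplify what follows it. On the line, the substitution $x=\pm e^u$ turns $D$ into $d/du$, so no general operator theory is needed.

The return to the nilmanifold rests on a single inequality. On the critical line, every partial sum of a Lerch series is
\begin{equation}\label{eq11}
\ll_N\ |s|\,\bigl(\|Na\|^{-1/2}+\|Nc\|^{-1/2}\bigr),
\end{equation}
where $\|x\|$ is the distance from $x$ to $\ZZ$. Each identity that we need is evident for partial sums. The bound \eqref{eq11} is integrable over the nilmanifold and grows only linearly in $s$, so each identity passes to the limit.

The whole proof of the general theorem is in Sections \ref{sec3} and \ref{sec4}. Apart from integration theory and the rules for differentiating distributions, it uses only textbook facts about the Fourier transform on $L^2(\RR)$, on the Schwartz space and on the Sobolev space $H^1(\RR)$. None of the works cited in this paper is used in a proof. The separate results of \cite{La15} on Hecke operators and functional equations are not treated.

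\subsection{Related work}

The individual tools are old. The map from the line to the nilmanifold is due to Weil \cite{We64}, Zak \cite{Za67} and Brezin \cite{Br70}. Its twisted form and the decomposition by Dirichlet characters are from \cite[Section 5]{La15}, and we prove the isometry by the same unfolding as is used there. Additive decompositions appear in Auslander and Brezin \cite{AB73}; see Bahouri and Fischer \cite{BF26} for a recent account of the unfolding. Lemma \ref{le32} is the classical Mellin diagonalization of dilations, for which see Titchmarsh \cite{Ti48}, Perry \cite{Pe80}, and Endres and Steiner \cite[Section 2]{ES10}.

The proof of \eqref{eq11} adapts the standard treatment of trigonometric series with monotone coefficients, as in Zygmund \cite[Chapter V]{Zy59}. The analytic continuation in Section \ref{sec52} is by Euler's method of repeated differences. The differential equation away from the singular set was known from Lagarias and Li \cite{LL2}. What this paper contributes is the observation that \eqref{eq11} carries the entire passage from the line to the nilmanifold.

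\medskip
\noindent\textbf{Notation.}
Throughout, $s=\sigma+i\tau$ and $\ee(x)=e^{2\pi ix}$. A sign $\pm$ and an index $k\in\{0,1\}$ are always related by $\pm=(-1)^k$. A sum over $\ZZ$ means the limit of $\sum_{n=-p}^{q}$ as $p$ and $q$ tend to infinity independently. Derivatives are taken in the sense of distributions. The Schwartz space is $\sS(\RR)$, and $\phi$ is Euler's function.

\section{Main Results}\label{sec2}

The group $H(\RR)$ is $\RR^3$ with the product
\[
[a,c,z]\,[a',c',z']=[a+a',\,c+c',\,z+z'+ca'],
\]
and $H(\ZZ)$ is its subgroup of integer points. The cube $Q=[0,1)^3$ is a fundamental domain for $\sN=H(\ZZ)\backslash H(\RR)$. We write $\langle F,G\rangle=\int_Q F\overline G\,da\,dc\,dz$ whenever the integral exists.

Fix an integer $N\ne0$, and let $\sH_N$ be the space of $F\in L^2(\sN)$ of the form $\ee(Nz)F_0(a,c)$. Differentiating right translation by $[t,0,0]$ and by $[0,t,0]$ gives the left-invariant vector fields $X=\partial_a+c\,\partial_z$ and $Y=\partial_c$. On functions of the form just described, the left-invariant operator $\Delta_L=\frac1{4\pi i}(XY+YX)$ is
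\begin{equation}\label{eq21}
\Delta_L=\frac1{2\pi i}\,\partial_a\partial_c+Nc\,\partial_c+\frac N2 .
\end{equation}

Fix also a positive divisor $d$ of $N$ and a Dirichlet character $\chi\pmod d$, primitive or not. Put $\chi(r)=0$ for $r\notin\ZZ$, and set
\[
C_{N,d}=\frac{|N|}{\phi(d)},\qquad w(n)=\sqrt{C_{N,d}}\;\chi\Bigl(\frac{nd}{N}\Bigr).
\]
The sequence $w$ has period $|N|$ and has $\phi(d)$ nonzero terms in each period, so $|w|^2$ has mean value $1$. The \emph{twisted Weil-Brezin series} of a function $f$ on $\RR$ is
\begin{equation}\label{eq22}
\sW f=\sum_{n\in\ZZ}A_nf,\qquad A_nf(a,c,z)=w(n)\,f(n+Nc)\,\ee(na+Nz).
\end{equation}
Lemma \ref{le31} shows that $\sW=\sW_{N,d}(\chi)$ maps $L^2(\RR)$ isometrically into $\sH_N$. Let
\[
D=x\frac d{dx}+\frac12,\qquad \sD=\{f\in L^2(\RR): Df\in L^2(\RR)\}.
\]
We denote the images under $\sW$ of $L^2(\RR)$, $\sD$ and $\sS(\RR)$ by $\sH_{N,d}(\chi)$, $\sD_{N,d}(\chi)$ and $\sS_{N,d}(\chi)$. For $t\in\RR^*$ the dilation $U(t)f(x)=|t|^{1/2}f(tx)$ gives a unitary operator $V(t)=\sW U(t)\sW^{-1}$ on $\sH_{N,d}(\chi)$.

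Let $\psi_{k,s}(x)=\sgn(x)^k|x|^{-s}$. The \emph{Lerch $L$-functions} are the series
\[
L^{\pm}_{N,d}(\chi,s,a,c,z)=\ee(Nz)\sum_{n\in\ZZ}\chi\Bigl(\frac{nd}N\Bigr)\psi_{k,s}(n+Nc)\,\ee(na).
\]
We consider them on the open set of full measure
\[
\Omega=\{[a,c,z]: Na\notin\ZZ,\ Nc\notin\ZZ\},
\]
and normalize them as
\begin{equation}\label{eq23}
E^{\pm}(s)=\sqrt{C_{N,d}}\;L^{\pm}_{N,d}(\chi,s,\cdot\,)=\sum_{n\in\ZZ}A_n\psi_{k,s}.
\end{equation}
Finally, for $F=\sW f$ with $f\in\sS(\RR)$, and for $\sigma>0$, put
\[
\hat F^{\pm}(s)=\sM_kf(s)=\int_{\RR}f(x)\sgn(x)^k|x|^{s-1}\,dx .
\]

\begin{theorem}[Spectral Expansion in Lerch $L$-functions]\label{th21}
Let $N\neq0$, let $d\mid N$, and let $\chi$ be a Dirichlet character $(\bmod\ d)$.

{\rm(1)} The operator \eqref{eq21} maps the dense subspace $\sD_{N,d}(\chi)$ of $\sH_{N,d}(\chi)$ into $\sH_{N,d}(\chi)$. Every $V(t)$ preserves this domain and commutes with $\Delta_L$ on it.

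{\rm(2)} On this domain $\Delta_L$ is skew-adjoint, with core $\sS_{N,d}(\chi)$. The map $F\mapsto\hat F^{\pm}(\frac12+i\tau)$ extends to a unitary map of $\sH_{N,d}(\chi)$ onto $L^2(\ZZ/2\ZZ\times\RR,\,d\tau/4\pi)$, which carries $\Delta_L$ to multiplication by $-iN\tau$. Hence the spectrum is $i\RR$, and is purely absolutely continuous of multiplicity two.

{\rm(3)} For $0<\sigma<1$ the series \eqref{eq23} converges on $\Omega$ to a function in $L^1(\sN)$, and
\begin{equation}\label{eq24}
\Delta_LE^{\pm}(s)=N\bigl(\tfrac12-s\bigr)E^{\pm}(s)
\end{equation}
as distributions on $H(\RR)$. For every $F\in\sS_{N,d}(\chi)$ we have
\begin{equation}\label{eq25}
\bigl\langle F,E^{\pm}(\tfrac12+i\tau)\bigr\rangle=\hat F^{\pm}(\tfrac12+i\tau)
\end{equation}
and
\begin{equation}\label{eq26}
F=\frac1{4\pi}\sum_{\pm}\int_{-\infty}^{\infty}\hat F^{\pm}(\tfrac12+i\tau)\,E^{\pm}(\tfrac12+i\tau)\,d\tau .
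\end{equation}
The integrals converge absolutely at every point of $\Omega$, and also in the norm of $L^1(\sN)$.
\end{theorem}

By (2) and \eqref{eq25}, for $s=\frac12+i\tau$ and $F\in\sS_{N,d}(\chi)$,
\[
\langle\Delta_LF,E^{\pm}(s)\rangle=-iN\tau\,\langle F,E^{\pm}(s)\rangle,
\qquad
\langle F,F\rangle=\frac1{4\pi}\sum_{\pm}\int_{\RR}|\langle F,E^{\pm}(s)\rangle|^2\,d\tau .
\]
Formula \eqref{eq25} also shows that these pairings are continuous in the Schwartz topology. So the Lerch $L$-functions are a complete system of generalized eigenfunctions in the sense of rigged Hilbert spaces.

Section \ref{sec3} treats the two transforms $\sW$ and $\sM_k$. Section \ref{sec4} proves the bound on partial sums and Theorem \ref{th21}. Section \ref{sec5} supplies the remaining assertions of Theorem \ref{th11}, for all $N\ne0$, and shows that the spaces $\sH_{N,d}(\chi)$ fill out $\sH_N$.

\section{Preliminary Results}\label{sec3}

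\subsection{Weil-Brezin series}

\begin{lemma}\label{le31}
{\rm(i)} Suppose that $f,g\in L^2(\RR)$, or that $f$ is bounded, $g$ is locally integrable and $f\bar g\in L^1(\RR)$. Then $\langle A_mf,A_ng\rangle=0$ for $m\ne n$, and
\[
\sum_{n\in\ZZ}\langle A_nf,A_ng\rangle=\int_{\RR}f\bar g\,dx .
\]

{\rm(ii)} If $f$ and $Df$ are locally integrable, then $\Delta_LA_nf=N\,A_n(Df)$.

{\rm(iii)} Left translation by $[j,l,m]\in H(\ZZ)$ takes $A_nf$ to $A_{n+Nl}f$.

Consequently $\sW$ is an isometry of $L^2(\RR)$ into $\sH_N$, and $\Delta_L\sW f=N\,\sW(Df)$ for $f\in\sD$.
\end{lemma}

\begin{proof}
(i) Integration in $a$ gives the orthogonality. Also
\[
\langle A_nf,A_ng\rangle=|w(n)|^2\int_0^1(f\bar g)(n+Nc)\,dc .
\]
As $n$ runs through one residue class $(\bmod\ N)$, the intervals $n+N[0,1)$ tile $\RR$, so these integrals add up to $|N|^{-1}\int f\bar g$. Now sum over the classes and use that $|w|^2$ has mean $1$.

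(ii) On $A_nf$ the operator $\frac1{2\pi i}\partial_a$ is multiplication by $n$. So $\Delta_L$ acts as $(n+Nc)\partial_c+\frac N2$, which is $ND$ in the variable $x=n+Nc$.

(iii) Substitute $[a+j,\,c+l,\,z+m+la]$ in \eqref{eq22} and use the periodicity of $w$.

The proof of (i) applies equally to any Euclidean translate of $Q$. Hence for $f\in L^2(\RR)$ the series $\sW f$ converges in $L^2_{\rm loc}(\RR^3)$, and its sum has norm $\|f\|_2$ on $Q$. The sum lies in $\sH_N$ by (iii). A convergent series of distributions may be differentiated term by term, so (ii) gives the last claim.
\end{proof}

\subsection{Mellin transforms}

\begin{lemma}\label{le32}
{\rm(i)} If $f\in\sS(\RR)$, then $\sM_kf(\frac12+i\tau)$ is a Schwartz function of $\tau$, and for $x\ne0$,
\begin{equation}\label{eq31}
f(x)=\frac1{4\pi}\sum_{k=0}^1\int_{\RR}\sM_kf(s)\,\psi_{k,s}(x)\,d\tau,\qquad s=\tfrac12+i\tau .
\end{equation}

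{\rm(ii)} The map $f\mapsto\sM_kf(\frac12+i\tau)$ extends to a unitary map of $L^2(\RR)$ onto $L^2(\ZZ/2\ZZ\times\RR,\,d\tau/4\pi)$. It carries $(D,\sD)$ to multiplication by $-i\tau$ on its maximal domain. The space $\sS(\RR)$ is a core for $D$.
\end{lemma}

\begin{proof}
Put $J_kf(u)=e^{u/2}\bigl(f(e^u)+(-1)^kf(-e^u)\bigr)$. Then $(J_0,J_1)$ maps $L^2(\RR)$ onto $L^2(\RR)\oplus L^2(\RR)$, with $\|J_0f\|_2^2+\|J_1f\|_2^2=2\|f\|_2^2$. Its inverse is given by
\begin{equation}\label{eq32}
f(x)=\tfrac12|x|^{-1/2}\sum_{k=0}^1\sgn(x)^k\,J_kf(\log|x|).
\end{equation}
The chain rule gives $(J_kf)'=J_k(Df)$ for $f\in\sD$.

If $f\in\sS(\RR)$, then every derivative $(J_kf)^{(m)}=J_k(D^mf)$ is $O(e^{-|u|/2})$. So $J_kf$ is a Schwartz function, and so is its Fourier transform
\[
\int_{\RR}J_kf(u)\,e^{i\tau u}\,du=\sM_kf(\tfrac12+i\tau).
\]
Fourier inversion in \eqref{eq32} gives \eqref{eq31}, and Plancherel's theorem gives the unitary extension.

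We have seen that $f\in\sD$ implies $J_0f,J_1f\in H^1(\RR)$. Conversely, suppose that $J_0f,J_1f\in H^1(\RR)$. As $C_c^\infty(\RR)$ is dense in $H^1(\RR)$, there are $f_m\in C_c^\infty(\RR^*)$ such that $f_m\to f$ in $L^2$ and $Df_m$ converges in $L^2$. The second limit is the distribution $Df$ on all of $\RR$. Hence $f\in\sD$, and $\sS(\RR)$ is a core. Thus $(D,\sD)$ corresponds to two copies of $(d/du,H^1(\RR))$, which the Fourier transform carries to multiplication by $-i\tau$ on its maximal domain.
\end{proof}

\section{Lerch $L$-Functions as Generalized Eigenfunctions}\label{sec4}

\subsection{A bound for partial sums}

Put $\delta g(x)=g(x)-g(x-N)$. At any point where the series $\sW g$ converges, shifting the index by $N$ gives
\begin{equation}\label{eq41}
\bigl(1-\ee(Na)\bigr)\,\sW g=\sW(\delta g).
\end{equation}
This is our summation by parts.

\begin{lemma}\label{le41}
Let $0<\epsilon\le\sigma\le1-\epsilon$. At each point of $\Omega$ the series \eqref{eq23} converges, and all its partial sums satisfy
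\begin{equation}\label{eq42}
\Bigl|\sum_{n=-p}^{q}A_n\psi_{k,s}\Bigr|\ \ll\ |s|\,\bigl(\|Na\|^{\sigma-1}+\|Nc\|^{-\sigma}\bigr).
\end{equation}
The implied constant depends only on $N$ and $\epsilon$.
\end{lemma}

\begin{proof}
Fix a point of $\Omega$ and a number $y>0$. At this point, the sum of any block of consecutive terms of \eqref{eq23} equals $\sW g$, where $g$ is $\psi_{k,s}$ times the indicator function of a bounded interval. Write $g=g_0+g_1$, where $g_0$ is the part with $|x|\le y$ and $g_1$ is the part with $|x|>y$.

The numbers $n+Nc$ are spaced one apart, and none is closer to $0$ than $\|Nc\|$. Since $|w|\le|N|^{1/2}$, taking absolute values gives
\[
|\sW g_0|\ll\|Nc\|^{-\sigma}+\int_0^yx^{-\sigma}\,dx\ll\|Nc\|^{-\sigma}+y^{1-\sigma}.
\]

The sum of $|\delta g_1(n+Nc)|$ over one residue class of $n\pmod N$ is at most the total variation of $g_1$. This function has at most four jumps, so its variation is at most
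\[
4y^{-\sigma}+2|s|\int_y^\infty x^{-\sigma-1}\,dx\ll|s|\,y^{-\sigma}.
\]
As $|1-\ee(Na)|\ge4\|Na\|$, the identity \eqref{eq41} gives
\[
|\sW g_1|\ll|s|\,y^{-\sigma}\,\|Na\|^{-1}.
\]

Blocks far enough out have $g_0=0$, and $y$ is arbitrary, so the series converges by Cauchy's criterion. The choice $y=\|Na\|^{-1}$ gives \eqref{eq42}.
\end{proof}

\subsection{Spectral expansion}\label{sec42}

\begin{proof}[Proof of Theorem \ref{th21}]
(1), (2) By Lemma \ref{le31}, $\sW$ is a unitary map of $L^2(\RR)$ onto $\sH_{N,d}(\chi)$ that carries $(ND,\sD)$ to $(\Delta_L,\sD_{N,d}(\chi))$. The domain $\sD$ is dense because it contains $\sS(\RR)$. The chain rule gives $DU(t)=U(t)D$ on distributions, so $U(t)$ preserves $\sD$ and commutes with $D$ there. This proves (1). Part (2) follows from Lemma \ref{le32}(ii), since multiplication by a purely imaginary function is skew-adjoint on its maximal domain.

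(3) First fix $s$ with $0<\sigma<1$. The right side of \eqref{eq42} is locally integrable in $(a,c,z)$. By dominated convergence the series \eqref{eq23} converges in $L^1_{\rm loc}(\RR^3)$, and by Lemma \ref{le31}(iii) its sum lies in $L^1(\sN)$.

The function $x\psi_{k,s}(x)$ is locally absolutely continuous on $\RR$, with derivative $(1-s)\psi_{k,s}$. Hence $D\psi_{k,s}=(\frac12-s)\psi_{k,s}$ as distributions. Applying Lemma \ref{le31}(ii) term by term gives \eqref{eq24}.

Let $F=\sW f$ with $f\in\sS(\RR)$. On $Q$ the series for $F$ converges uniformly and the series for $E^{\pm}(s)$ converges in $L^1$. So they may be paired term by term, and Lemma \ref{le31}(i) gives
\begin{equation}\label{eq43}
\langle F,E^{\pm}(s)\rangle=\int_{\RR}f\,\overline{\psi_{k,s}}\,dx=\sM_kf(1-\bar s).
\end{equation}
On the critical line this is \eqref{eq25}.

Now fix a point of $\Omega$, and let $s=\frac12+i\tau$ vary. Applying \eqref{eq31} at the finitely many points $x=n+Nc$ with $-p\le n\le q$ gives
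\[
\sum_{n=-p}^qA_nf=\frac1{4\pi}\sum_{k=0}^1\int_{\RR}\sM_kf(s)\sum_{n=-p}^qA_n\psi_{k,s}\;d\tau .
\]
By \eqref{eq42}, the integrands are bounded, uniformly in $p$ and $q$, by a constant times
\[
|s\,\sM_kf(s)|\,\bigl(\|Na\|^{-1/2}+\|Nc\|^{-1/2}\bigr).
\]
This is integrable in $\tau$ by Lemma \ref{le32}(i). Letting $p,q\to\infty$, dominated convergence gives \eqref{eq26}, with absolutely convergent integrals. The same bound is integrable over $\RR\times Q$, which gives absolute convergence in $L^1(\sN)$.
\end{proof}

\section{Heisenberg Action and Analytic Continuation}\label{sec5}

\subsection{Decomposition of $\sH_N$}

The \emph{Schr\"odinger representation} with central character $\ee(Nz)$ acts on $L^2(\RR)$ by
\[
\pi_N([a,c,z])f(x)=\ee(ax+Nz)\,f(x+Nc).
\]

\begin{prop}\label{pr51}
The map $\sW$ intertwines $\pi_N$ with right translation on $\sH_{N,d}(\chi)$, and this representation is irreducible. The space $\sH_N$ is the orthogonal direct sum of the spaces $\sH_{N,d}(\chi)$, over all $d\mid N$ and all $\chi\pmod d$.
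\end{prop}

\begin{proof}
By the group law, right translation by $h$ takes $A_nf$ to $A_n(\pi_N(h)f)$. Suppose that $g$ is orthogonal to $\pi_N(h)f$ for all $h$. Then for every $y$ the integrable function $f(x+y)\overline{g(x)}$ has Fourier transform zero, so it vanishes almost everywhere. Integrating its squared modulus over $x$ and $y$ gives $\|f\|_2\|g\|_2=0$. This proves irreducibility.

Write $\sW_v$ for the series \eqref{eq22} with $w$ replaced by an arbitrary sequence $v$ of period $|N|$. The calculation in Lemma \ref{le31}(i) shows that $\langle\sW_vf,\sW_{v'}g\rangle$ is $\int f\bar g$ times the mean of $v\overline{v'}$. The sequence $w$ attached to $(d,\chi)$ is supported where $\gcd(n,N)=|N|/d$. Together with the orthogonality of characters, this shows that these sequences are orthonormal. There are $\sum_{d\mid N}\phi(d)=|N|$ of them, so they span all sequences of period $|N|$. Hence the spaces $\sH_{N,d}(\chi)$ are mutually orthogonal, and their sum contains every $\sW_vf$.

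Given $r,m\in\ZZ$, let $v$ be the indicator function of $r+N\ZZ$, and define $f$ by $f(r+Nc)=\ee(mc)\mathbf 1_{[0,1)}(c)$ for $c\in\RR$. Then $\sW_vf=\ee(ra+mc+Nz)$ on $Q$. These functions form an orthonormal basis of $\sH_N$.
\end{proof}

\subsection{Continuation in $s$}\label{sec52}

\begin{prop}\label{pr52}
At each point of $\Omega$, the function $E^{\pm}(s)$ extends from the critical strip to an entire function of $s$, given by the series \eqref{eq23} when $\sigma>1$. For every $s\in\CC$ it is smooth on $\Omega$ and satisfies \eqref{eq24} there. On the strip $0<\sigma<1$ the map $s\mapsto E^{\pm}(s)\in L^1(\sN)$ is continuous.
\end{prop}

\begin{proof}
Both in the strip and for $\sigma>1$, applying \eqref{eq41} $r$ times gives
\[
E^{\pm}(s)=\bigl(1-\ee(Na)\bigr)^{-r}\,\sW(\delta^r\psi_{k,s}).
\]
For large $|x|$, the difference $\delta^r\psi_{k,s}(x)$ is an $r$-fold integral of $\psi_{k,s}^{(r)}$ over points within $r|N|$ of $x$. So it and each of its derivatives is $O(|x|^{-\sigma-r})$, locally uniformly in $s$. A derivative in $a$ multiplies the $n$th term by $2\pi in$. Thus the series on the right, with its derivatives in $(a,c,z)$ of order at most $m$, converges locally uniformly on $\{\sigma>m+1-r\}\times\Omega$.

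Since $r$ is arbitrary, this gives the continuation and the smoothness. Both sides of \eqref{eq24} are now entire in $s$ at each point of $\Omega$. They agree in the strip, hence everywhere. For the last claim use dominated convergence: when $\epsilon\le\sigma\le1-\epsilon$, the right side of \eqref{eq42} is at most $|s|(\|Na\|^{\epsilon-1}+\|Nc\|^{\epsilon-1})$.
\end{proof}

\noindent\textbf{Remark.}
As functionals on $\sS_{N,d}(\chi)$, the $E^{\pm}(s)$ also continue beyond the strip. By \eqref{eq43} we have $\langle E^{\pm}(s),\sW f\rangle=\sM_k\bar f(1-s)$. Integration by parts gives
\[
\sM_kg(s)=-s^{-1}\sM_{1-k}(g')(s+1),\qquad \sM_k(Dg)(s)=(\tfrac12-s)\,\sM_kg(s).
\]
The first formula continues the functional meromorphically to $\CC$. The second shows that it remains a generalized eigenfunction.

\begin{proof}[Proof of Theorem \ref{th11}]
Take $N=d=1$. For $0<a,c<1$ and $\sigma>1$, separating the terms with $n\ge0$ from those with $n<0$ in \eqref{eq23} gives $E^{\pm}(s)=\ee(z)L^{\pm}(s,a,c)$. Part (1) now follows from Proposition \ref{pr52} and Theorem \ref{th21}(3). Proposition \ref{pr51} gives $\sH_1=\sW L^2(\RR)$, and with \eqref{eq21} it proves (2) and (3). Part (4) is Theorem \ref{th21}(2) and (3).
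\end{proof}

\section{Concluding Remarks}\label{sec6}

\subsection{Normalizations}\label{sec61}

Our statements correct those printed in \cite{La15} at the following points.

(a) The multiplier is printed as $-i\tau$. The factor $N$ is forced by the relation $\Delta_L=\sW(ND)\sW^{-1}$, which is also recorded in \cite[Section 9.2]{La15}. The two multipliers differ only by a rescaling of $\tau$.

(b) The printed expansion has $L^{\pm}_{N,d}(\chi,\frac12-i\tau,\cdot)$ where \eqref{eq26} has $\sqrt{C_{N,d}}\,L^{\pm}_{N,d}(\chi,\frac12+i\tau,\cdot)$. To see that a change is necessary, take a nonzero smooth $f$ supported in $(2,3)$, and put $f^*(x)=|x|^{-1}f(1/x)$. Then $f^*\in\sS(\RR)$ and $\sM_kf^*(s)=\sM_kf(1-s)$. By \eqref{eq26}, the printed expansion of $\sW f$ has the value $C_{N,d}^{-1/2}\,\sW f^*$. This is orthogonal to $\sW f$, since $f$ and $f^*$ have disjoint supports.

(c) We write $|N|$ for $N$ in $C_{N,d}$. In Theorem \ref{th11} we use the factor $e^{-2\pi ia}$, as in \cite{LL1} and \cite[Section 1.1]{La15}, in place of $e^{2\pi ia}$. We also call $\Delta_L$ a differential operator rather than a vector field, since it has order two.

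\subsection{Points outside $\Omega$}

The expansion \eqref{eq26} holds at every point where the Lerch series themselves make sense. Suppose that $w(n)=0$ whenever $n+Nc=0$, and that \eqref{eq23} converges at the given point for $s=\frac12$. Then the sequence $w(n)\ee(na)$ has bounded partial sums. If $Na\notin\ZZ$, this follows by summing geometric series. If $Na\in\ZZ$, the sequence is periodic, and convergence forces its mean to be zero. Partial summation now shows that \eqref{eq23} converges at this point on the whole critical line, with partial sums $O(|s|)$. The dominated convergence argument at the end of Section \ref{sec42} then applies unchanged.

\begin{thebibliography}{99}

\bibitem{AB73} L. Auslander and J. Brezin, \emph{Translation-invariant subspaces in $L^2$ of a compact nilmanifold I}, Invent. Math. \textbf{20} (1973), 1--14.

\bibitem{BF26} H. Bahouri and V. Fischer, \emph{Restriction problems on the three-dimensional Heisenberg nilmanifold}, arXiv:2605.29781 (2026).

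\bibitem{Br70} J. Brezin, \emph{Harmonic analysis on nilmanifolds}, Trans. Amer. Math. Soc. \textbf{150} (1970), 611--618.

\bibitem{Bu01} J.-F. Burnol, \emph{Quaternionic gamma functions and their logarithmic derivatives as spectral functions}, Math. Res. Lett. \textbf{8} (2001), 209--223; arXiv:math/9904044.

\bibitem{ES10} S. Endres and F. Steiner, \emph{The Berry-Keating operator on $L^2(\RR_>,dx)$ and on compact quantum graphs with general self-adjoint realizations}, J. Phys. A \textbf{43} (2010), 095204; arXiv:0912.3183.

\bibitem{La15} J. C. Lagarias, \emph{The Lerch zeta function and the Heisenberg group}, arXiv:1511.08157 (2015). References are to the version dated December 21, 2020.

\bibitem{LL1} J. C. Lagarias and W.-C. W. Li, \emph{The Lerch zeta function I. Zeta integrals}, Forum Math. \textbf{24} (2012), 1--48; arXiv:1005.4712.

\bibitem{LL2} J. C. Lagarias and W.-C. W. Li, \emph{The Lerch zeta function II. Analytic continuation}, Forum Math. \textbf{24} (2012), 49--84.

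\bibitem{Le87} M. Lerch, \emph{Note sur la fonction $\mathfrak K(w,x,s)=\sum_{k=0}^\infty e^{2k\pi ix}/(w+k)^s$}, Acta Math. \textbf{11} (1887), 19--24.

\bibitem{Pe80} P. A. Perry, \emph{Mellin transforms and scattering theory I. Short range potentials}, Duke Math. J. \textbf{47} (1980), 187--193.

\bibitem{Ti48} E. C. Titchmarsh, \emph{Introduction to the Theory of Fourier Integrals}, 2nd ed., Clarendon Press, Oxford, 1948.

\bibitem{We64} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem{Za67} J. Zak, \emph{Finite translations in solid-state physics}, Phys. Rev. Lett. \textbf{19} (1967), 1385--1387.

\bibitem{Zy59} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
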